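# Rényi Differential Privacy under Composition: Optimal Conversion and the Cost of Adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal conversion from Rényi differential privacy (RDP) to approximate DP is known for a single mechanism. We show that it is no longer optimal when the RDP guarantee comes from a composition, even if nothing is known about the steps except their RDP curves. In the first part, we prove that $T$ adaptively chosen $(\rho/T)$-zCDP mechanisms satisfy $\mu$-Gaussian DP with an explicit $\mu^2=2\rho\,(1+\frac{\log T}{6T})+O(1/T)$. For every $\varepsilon$, the resulting $\delta$ is optimal up to $O(1/T)$. The constant $1/6$ is therefore sharp, and we show that the logarithm disappears without adaptivity. In the second part, we treat arbitrary RDP curves. We characterize when many small steps have a Gaussian worst case, and we find the limit for steps of fixed size, which need not be Gaussian.

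## I. Introduction

Privacy guarantees for iterative algorithms are commonly computed in two stages. The Rényi divergences of the steps are added, and the total is converted to $(\varepsilon,\delta)$-differential privacy (DP) [2]–[5]. Asoodeh, Liao, Calmon, Kosut and Sankar [1] reduced the conversion at one Rényi order to an optimization over Bernoulli pairs. Riess et al. [6] found the optimal conversion from an entire RDP curve. Chen, Pandey and Awan [7] found the optimal conversion from zero-concentrated DP (zCDP) to Gaussian DP (GDP). It gives $\mu^2\approx\pi\rho$ for small $\rho$, whereas the Gaussian mechanism has $\mu^2=2\rho$.

These results cannot be improved if only the total is known. However, an accountant also knows that the total was spent in small pieces, and many small steps may be unable to produce the worst-case Bernoulli pair.

In the first part of this work, we determine what this knowledge is worth. We extend the Bernoulli reduction of [1], [6] to a mechanism followed by a GDP mechanism, and we bound the resulting optimization in closed form. Iterating the bound shows that any $T$-fold adaptive composition of $\rho_0$-zCDP mechanisms is $\mu$-GDP with
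$$\mu^2=\nu(\rho_0)\Big(T+\tfrac16\log T+\tfrac34\Big),\qquad \nu(\rho_0)=2\rho_0+\tfrac29\rho_0^2+O(\rho_0^3),$$
where $\nu$ is explicit. We then construct binary mechanisms that match this bound, including its logarithmic term.

In the second part, we consider general curves in two regimes.

- When the steps shrink as $T$ grows, the worst case is Gaussian in the limit exactly when the total curve satisfies a subexponential growth condition.
- When the steps have fixed size, we determine the optimal $\varepsilon$ up to $o(\sqrt T)$ for every curve. For a single $(\alpha,\gamma)$ guarantee, the setting of the main theorem of [1], even the term linear in $T$ improves.

### A. Related Work

Other single-mechanism conversions appear in [8]–[10]. Optimal composition is known for $(\varepsilon,\delta)$-DP [11] and $f$-DP [12], where one dominating pair describes every step. Adaptivity is known to have a cost for bounded-range mechanisms [13]. Central limit theorems for composition appear in [12] and, with full adaptivity, in [14]. They use information about the privacy loss beyond upper bounds on Rényi divergences. The closest finite-$T$ result is [7], which converts each step and then composes in GDP, giving $\mu^2\ge\pi T\rho_0$.

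Our proofs borrow several ideas. The Bernoulli reduction is a principal-representation argument in the sense of [15]. We use the Kearns–Saul inequality [16], and our two-point inequality is in the spirit of Bobkov's [17]. The one-variable comparison of sub-Gaussian and Gaussian laws in convex order is due to Zhang [18]. Testing a Bernoulli pair at one well-chosen order is also a step in [7]. The limit in Theorem 6 is the tail of Peng's $G$-normal law [19], [20], and the variance switching behind it is also used in feedback coding [21].

### B. Paper Organization

Section II states the problem. Section III treats one step, and Section IV treats the composition of zCDP mechanisms. Section V concerns general curves. The longer proofs are in the appendices.

### C. Notation

We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\varphi_s$ for the $\mathcal N(0,s)$ density. We set $\bar p=1-p$ and $(a)_+=\max\{a,0\}$. The logit of $p$ is $\log(p/\bar p)$. The Rényi divergence is $D_\alpha$, and $d_\alpha(p\|q)$ is its value for two Bernoulli laws.

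## II. Preliminaries and Problem Setup

A *curve* is a function $\gamma:(1,\infty)\to[0,\infty]$ that is finite somewhere. A mechanism is $\gamma$-RDP if its output laws $P,Q$ on any two neighboring datasets satisfy $D_\alpha(P\|Q)\le\gamma(\alpha)$ for all $\alpha>1$. The curve $\gamma(\alpha)=\rho\alpha$ defines $\rho$-zCDP. A single-order guarantee is a curve that is infinite at all other orders.

Put $R=dP/dQ$, and take expectations under $Q$ unless marked otherwise. Since the neighbor relation is symmetric,
$$R>0,\qquad \mathbb ER=1,\qquad \max\{\mathbb ER^\alpha,\mathbb ER^{1-\alpha}\}\le e^{(\alpha-1)\gamma(\alpha)}\quad(\alpha>1).\tag{1}$$
Let $\mathcal K(\gamma)$ be the set of laws satisfying (1), and write $\mathcal K_\rho$ for the zCDP case. Every such law is realized by a mechanism that uses $P$ on one dataset and $Q$ on all others.

In an adaptive composition, the likelihood ratio is $R_1\cdots R_T$, and the conditional law of each $R_t$ given the past lies in $\mathcal K(\gamma)$. The smallest $\delta$ valid for all such compositions is
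$$\delta_T^\varepsilon(\gamma)=\sup\,\mathbb E\,(R_1\cdots R_T-e^\varepsilon)_+ .$$
For $\rho$-zCDP steps we write $\delta^\varepsilon_T[\rho]$. The best bound available from adding curves and then converting is $\delta_T^\varepsilon(\gamma)\le\delta_1^\varepsilon(T\gamma)$.

For $s\ge0$, $x>0$ and standard normal $Z$, define
$$B_s(x)=\mathbb E\big(xe^{\sqrt sZ-s/2}-1\big)_+=\sup_{z\in\mathbb R}\big[x\Phi(z+\sqrt s)-\Phi(z)\big].$$
A mechanism is $\sqrt s$-GDP if and only if $\mathbb EB_0(xR)\le B_s(x)$ for all $x>0$ and all neighboring datasets [12]. It is then $(\varepsilon,G^\varepsilon(s))$-DP, where
$$G^\varepsilon(s)=e^\varepsilon B_s(e^{-\varepsilon})=\Phi\Big(-\frac{\varepsilon}{\sqrt s}+\frac{\sqrt s}2\Big)-e^\varepsilon\Phi\Big(-\frac{\varepsilon}{\sqrt s}-\frac{\sqrt s}2\Big).$$
For $s>0$ and $y=\log x$, differentiation gives
$$x^2B_s''(x)=2\,\partial_sB_s(x)=H_s(y):=e^{y/2-s/8}\varphi_s(y).\tag{2}$$
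With $U_R(k)=\mathbb E(R-k)_+-(1-k)_+\ge0$, Taylor's formula gives
$$\mathbb EB_s(xR)-B_s(x)=\int_0^\infty H_s(y+\log k)\frac{U_R(k)}{k^2}\,dk,\qquad \frac{\mathbb ER^\alpha-1}{\alpha(\alpha-1)}=\int_0^\infty k^\alpha\frac{U_R(k)}{k^2}\,dk.\tag{3}$$

We also use the following *zero bound* [22, Part V, Problem 75]. If the $a_j$ are distinct reals and the $p_j$ are nonzero real polynomials, then $\sum_jp_j(x)e^{a_jx}$ has at most $\sum_j(\deg p_j+1)-1$ real zeros, counted with multiplicity.

**Question One:** *If a zCDP budget $\rho$ is spent in $T$ equal steps, what is the smallest valid $\delta$?*

**Question Two:** *How does $\delta_T^\varepsilon(\gamma)$ behave for a general curve as $T$ grows?*

## III. Optimal Conversion with a Gaussian Continuation

Suppose a $\gamma$-RDP mechanism is followed by an adaptively chosen $\sqrt s$-GDP mechanism. The optimal $\delta$ for the two together is $e^\varepsilon\sup_{R\in\mathcal K(\gamma)}\mathbb EB_s(e^{-\varepsilon}R)$. Our first result reduces this to a problem in two real variables.

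**Theorem 1.** *For every curve $\gamma$, every $s\ge0$ and every $x>0$,*
$$\sup_{R\in\mathcal K(\gamma)}\mathbb EB_s(xR)=\sup\Big[qB_s\Big(\frac{xp}{q}\Big)+\bar qB_s\Big(\frac{x\bar p}{\bar q}\Big)\Big],$$
*where the second supremum is over $0<q\le p<1$ with $\max\{d_\alpha(p\|q),d_\alpha(q\|p)\}\le\gamma(\alpha)$ for all $\alpha>1$.*

The case $s=0$ is the reduction behind [1, Theorem 3], in the two-sided, all-orders form of [6]. For $s>0$, merging outputs into two classes generally lowers the objective, so a different argument is needed. It is given in Appendix A.

We next bound this optimization for zCDP. Let $t_\rho\ge0$ solve $t\tanh(t/2)=\rho$. Randomized response with logits $\pm t_\rho$ is $\rho$-zCDP, and both of its Kullback–Leibler divergences equal $\rho$ [23]. Define
$$\kappa(L)=\sqrt{\frac{\tanh(L/2)}{2L}},\qquad \kappa(0)=\frac12,\qquad \nu(\rho)=\Big(2\int_0^{t_\rho}\kappa(L)\,dL\Big)^2.$$
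Expanding at zero gives $\nu(\rho)=2\rho+\frac29\rho^2+O(\rho^3)$.

**Theorem 2.** *Let $R\in\mathcal K_\rho$ and $v\ge\nu(\rho)$. For all $x>0$, we have $\mathbb EB_0(xR)\le B_{7v/4}(x)$, and*
$$\mathbb EB_s(xR)\le B_{s+v+v^2/(6s)}(x)\qquad\text{whenever } s>0 \text{ and } s\ge 7v/6.\tag{4}$$

The proof is in Appendix B. By (4), when enough Gaussian privacy loss is still to come, a small zCDP step costs almost the same as a Gaussian step.

## IV. A Sharp Accountant for zCDP

### A. Composition Results

**Theorem 3.** *(a) For all $T\ge1$ and $\rho_0>0$, every $T$-fold adaptive composition of $\rho_0$-zCDP mechanisms is $\mu$-GDP with*
$$\mu^2=\nu(\rho_0)\Big(T+\tfrac16\log T+\tfrac34\Big).$$
*(b) Suppose step $t$ is $\rho_t$-zCDP, where $\rho_t$ may itself depend on earlier outputs. If $\nu(\rho_t)\le v$ and $\sum_{t\le T}\nu(\rho_t)\le V$ along every history, then the composition is $\mu$-GDP with*
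$$\mu^2=V+\frac v6\Big(7+\log\Big(1+\frac{6V}v\Big)\Big).$$

*Proof.* Fix $x>0$ and put $X_n=xR_1\cdots R_n$.

(a) Let $v=\nu(\rho_0)$, $s_0=0$, and $s_t=v(t+\frac16\log t+\frac34)$ for $t\ge1$. Then $s_1=7v/4$. Since $\log(1+1/t)\ge1/(t+\frac12)$, we have $s_t+v+v^2/(6s_t)\le s_{t+1}$ for $t\ge1$. By Theorem 2, $B_{s_{T-n}}(X_n)$ is a supermartingale. Hence $\mathbb EB_0(X_T)\le B_{s_T}(x)$.

(b) Let $S(W)=W+\frac v6(7+\log(1+6W/v))$, so that $S(W)\ge W+7v/6$. For $W\ge0$ and $0\le w\le v$,
$$S(W+w)-S(W)-w\ \ge\ \frac v6\cdot\frac{w}{W+w+v/6}\ \ge\ \frac{w^2}{6S(W)}.$$
Let $W_n=V-\sum_{t\le n}\nu(\rho_t)$, which is determined before step $n$. By (4), $B_{S(W_n)}(X_n)$ is a supermartingale, and it dominates $B_0(X_n)$. ∎

Part (b) applies in the setting of Rényi filters [24] once a cap is placed on each step. The next theorem answers Question One.

**Theorem 4.** *Fix $\rho>0$ and $\varepsilon\ge0$, and put $\mu=\sqrt{2\rho}$. As $T\to\infty$,*
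$$\delta_T^\varepsilon[\rho/T]=G^\varepsilon(2\rho)+\frac{\mu}{12}\,\varphi\Big(\frac\varepsilon\mu-\frac\mu2\Big)\frac{\log T}{T}+O\Big(\frac1T\Big).$$
*If the mechanisms must be chosen non-adaptively, the optimal value is $G^\varepsilon(2\rho)+O(1/T)$.*

The proof is in Appendix C. In particular, the smallest valid squared GDP parameter is $2\rho(1+\frac{\log T}{6T})+O(1/T)$.

**Remark 1.** The earlier bound $\delta_1^\varepsilon[\rho]$ does not depend on $T$, and it strictly exceeds $G^\varepsilon(2\rho)$. To see this, threshold the Gaussian pair at its optimal test. The resulting Bernoulli pair has the same $\delta$. By strict data processing and boundedness of its likelihood ratio, it has $\sup_\alpha D_\alpha/\alpha<\rho$ in both directions, so $p$ can be increased. Theorem 3 therefore strictly improves the optimal single-mechanism conversion, for every $\rho$ and $\varepsilon$, once $T$ is large.

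### B. Illustration of the Bounds

Take the parameters used in [1]: $\rho_0=1/800$, $T=1000$ and $\delta=10^{-5}$.

| Method | $\varepsilon$ |
|---|---|
| Convert each step to GDP, then compose [7] | 9.9 |
| Moments accountant [5] | 8.84 |
| Optimal conversion of the total [1], [6] | 8.08 |
| **Theorem 3** | **7.52** |
| Gaussian mechanism (a lower bound for every method) | 7.51 |

At $\varepsilon=8.08$, Theorem 3 allows at least 120 further steps. It uses only the zCDP parameters, and not the noise distribution.

## V. General RDP Curves

### A. Steps of Vanishing Size

**Theorem 5.** *Let $\Gamma$ be a curve with $\rho:=\inf_{\alpha>1}\Gamma(\alpha)/\alpha>0$, and put $b=\liminf_{\alpha\to\infty}\alpha^{-1}\log\Gamma(\alpha)$.*

*(a) If $b=0$ and $\limsup_TT\gamma_T(\alpha)\le\Gamma(\alpha)$ for each $\alpha$, then $\limsup_T\delta_T^\varepsilon(\gamma_T)\le G^\varepsilon(2\rho)$ for every $\varepsilon\ge0$. In particular, $\delta_T^\varepsilon(\Gamma/T)\to G^\varepsilon(2\rho)$.*

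*(b) If $b>0$, then for every $s>0$ we have $\liminf_T\delta_T^\varepsilon(\Gamma/T)>G^\varepsilon(s)$ for all large $\varepsilon$.*

The proof is in Appendix D.

As an application, consider noisy SGD with fixed-size batches, replace-one neighbors, noise multiplier $\sigma$ and sampling rate $q$, where $Tq^2\to\tau>0$. The per-step curve given by Bok [25] is $\alpha(e^{4/\sigma^2}-e^{2/\sigma^2})q^2+O_{\alpha,\sigma}(q^3)$. Theorem 5 bounds the limiting $\delta$ by $G^\varepsilon(\lambda)$, with $\lambda=2\tau(e^{4/\sigma^2}-e^{2/\sigma^2})$. It is shown in [25] that $\lambda$ is smaller than the squared parameter given by the $f$-DP central limit theorem, and hence that Rényi accounting wins for large $\varepsilon$. With our conversion, it wins in the limit for every $\varepsilon$.

### B. Steps of Fixed Size

Fix $\gamma$ and write $L=\log R$. Let $m$ be the maximum of $\mathbb E_PL$ over $\mathcal K(\gamma)$, and assume $m>0$. Let $\underline\sigma^2$ and $\overline\sigma^2$ be the least and greatest values of $\mathrm{Var}_PL$ among the maximizers. Define
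$$\Psi(y)=\begin{cases}\dfrac{2\overline\sigma}{\overline\sigma+\underline\sigma}\,\Phi(y/\overline\sigma),&y\le0,\\[2ex] 1-\dfrac{2\underline\sigma}{\overline\sigma+\underline\sigma}\,\Phi(-y/\underline\sigma),&y>0.\end{cases}$$

**Theorem 6.** *These extrema are attained and $\underline\sigma>0$. For every $z\in\mathbb R$,*
$$\lim_{T\to\infty}\delta_T^{\,Tm+z\sqrt T}(\gamma)=\Psi(-z).$$

**Corollary 1.** *(a) For $\rho$-zCDP steps and $z\ge0$,*
$$\lim_{T\to\infty}\delta_T^{\,T\rho+z\sqrt{2\rho T}}[\rho]=\frac{2\,\Phi(-z)}{1+\sqrt{t_\rho/\sinh t_\rho}}.$$
*(b) For $(\alpha,\gamma)$-RDP steps with $\gamma>0$, let $t>0$ solve $\cosh((\alpha-\frac12)t)=e^{(\alpha-1)\gamma}\cosh(t/2)$. For fixed $\delta\in(0,1)$, the optimal $\varepsilon$ is*
$$T\,t\tanh(t/2)+\sqrt T\,\frac{t}{\cosh(t/2)}\,\Phi^{-1}(1-\delta)+o(\sqrt T).$$

Both results are proved in Appendix E. Part (a) shows that, for fixed steps, the worst case exceeds the Gaussian value $\Phi(-z)$ by a factor between 1 and 2. In part (b), the conversion of [1] gives $T\gamma+O(1)$. The optimal rate $t\tanh(t/2)$ is strictly smaller than $\gamma$, and it is asymptotic to $\gamma/\alpha$ as $\gamma\to0$.

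## Conclusion

A Rényi accountant that remembers the sizes of its steps can do better than the optimal conversion of their sum. For zCDP, we determined the optimal guarantee up to $O(1/T)$ and found that adaptivity costs the equivalent of $\frac16\log T$ extra steps. For general curves, we found the limits for both vanishing and fixed steps.

We do not have a closed form for $\delta_T^\varepsilon$ at finite $T$, and we have not identified the $O(1/T)$ term. Since $\nu(\rho_0)>2\rho_0$, Theorem 3 can be weaker than the earlier conversions when the total budget is very large. In that case the smaller bound should be used.

## Appendix A: Proof of Theorem 1

Conditional expectations of $R$ remain in $\mathcal K(\gamma)$ by Jensen's inequality. For $s=0$, it suffices to condition on whether $xR>1$. Let $s>0$. Since $B_s$ is Lipschitz, conditioning on finite partitions lets us assume that $R$ takes finitely many values, with minimum $A<1$ and maximum $B>1$.

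For $a\in[A,1]$ and $b\in[1,B]$, let $R_{a,b}$ have mean one and support in $\{a,b\}$. Put
$$w(k)=k^{-2}H_s(y+\log k),\qquad F(a,b)=\int wU_{R_{a,b}},\qquad F_0=\int wU_R>0.$$
The function $F$ is continuous, and it vanishes if $a=1$ or $b=1$. Elsewhere it is strictly decreasing in $a$ and strictly increasing in $b$. Also $F(A,B)\ge F_0$ by convexity. Hence there are $a_0\in[A,1)$ and a continuous function $b(a)$ on $[A,a_0]$ with $F(a,b(a))=F_0$ and $b(a_0)=B$.

Let $\Delta_a=U_{R_{a,b(a)}}-U_R$, so that $\int w\Delta_a=0$. This function is concave on $[a,b(a)]$ and nonpositive outside that interval.

- For $a=A$, it vanishes up to $A$, and is then nonnegative before becoming nonpositive. Hence $\int w\Delta_a\log k\le0$.
- For $a=a_0$, the order of the signs is reversed. Hence $\int w\Delta_a\log k\ge0$.

By continuity, we can choose $a$ with $\int w\Delta_a\log k=0$.

For this $a$, there are $k_1<k_2$ such that $\Delta_a\ge0$ on $[k_1,k_2]$ and $\Delta_a\le0$ elsewhere. For any real $\alpha$, the function $f=k^{\alpha-2}/w$ is the exponential of a convex quadratic in $\log k$, so it is convex in $\log k$. Let $g$ be affine in $\log k$ and agree with $f$ at $k_1$ and $k_2$. Then $(f-g)\Delta_a\le0$, and therefore
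$$\int k^{\alpha-2}\Delta_a=\int(f-g)\,w\Delta_a\le0.$$
By (3), $\mathbb ER_{a,b(a)}^\alpha\le\mathbb ER^\alpha$ for all $\alpha\notin[0,1]$, and the objective is unchanged. Thus $R_{a,b(a)}$ is the likelihood ratio of an admissible Bernoulli pair with the same objective value. The reverse inequality is immediate. ∎

## Appendix B: Proof of Theorem 2

Let $\Lambda(L)=\log(2\cosh(L/2))$, so that $\Lambda'(L)=L\kappa(L)^2$. If $Q$ and $P$ are Bernoulli with logits $a$ and $b$, then
$$\log\mathbb ER^\alpha=\Lambda(a+\alpha(b-a))-(1-\alpha)\Lambda(a)-\alpha\Lambda(b).\tag{5}$$
The expansion
$$\kappa(L)^{-2}=2L\coth(L/2)=4+\sum_{n\ge1}\frac{8L^2}{L^2+4\pi^2n^2}$$
shows that $\kappa^{-2}$ is increasing and concave in $L^2$. In particular, $\Lambda$ is concave in $L^2$. Its tangent bound is the Kearns–Saul inequality
$$\Lambda(L+\lambda)-\Lambda(L)-\lambda\Lambda'(L)\le\kappa(L)^2\lambda^2/2.\tag{6}$$
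The left side is $\log\mathbb Ee^{\lambda(\xi-p)}$, where $\xi\sim\mathrm{Bernoulli}(p)$ and $p$ has logit $L$.

**Lemma 1.** *If a Bernoulli pair with logits $a,b$ lies in $\mathcal K_\rho$, then $|\int_b^a\kappa|\le\sqrt{\nu(\rho)}$.*

*Proof.* By exchanging the laws or the outputs, assume $a\ge|b|$ and $a\ne b$. Taking $\alpha=2a/(a-b)$ in (5) gives
$$r(a,b):=\frac{(a-b)(\Lambda(a)-\Lambda(b))}{a+b}\le\rho .$$
For $b=-a$, the limit $\alpha\downarrow1$ gives the same bound for the continuous extension $r(a,-a)=a\tanh(a/2)$.

Write $\kappa_a=\kappa(a)$ and $\kappa_b=\kappa(b)$. Let $S=2(\Lambda(a)-\Lambda(b))/(a^2-b^2)$, which is the average of $\kappa(\sqrt u)^2$ over $u\in[b^2,a^2]$. The concave function $1/\kappa(\sqrt u)$ lies above its chord. Integrating the inverse square of the chord gives $S\le\kappa_a\kappa_b$.

Choose $a_0$ with $2\int_0^{a_0}\kappa=\int_b^a\kappa$. The flow $\dot a=1/\kappa_a$, $\dot b=1/\kappa_b$ preserves $\int_b^a\kappa$ and carries $(a_0,-a_0)$ to the given pair. Along it, for $a>|b|$,
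$$\frac{d}{dt}\log r=\frac{2}{a^2-b^2}\,(a\kappa_a-b\kappa_b)\Big(\frac1S-\frac1{\kappa_a\kappa_b}\Big)\ge0,$$
because $L\kappa(L)$ is increasing. Hence $a_0\tanh(a_0/2)\le\rho$, that is, $a_0\le t_\rho$. ∎

Let $I=\varphi\circ\Phi^{-1}$, which satisfies $II''=-1$ on $(0,1)$. The next lemma is the source of the constant $1/6$.

**Lemma 2.** *Let $X$ and $F$ be finitely valued random variables with $0<F<1$ and $\mathbb Ee^{\lambda X}\le e^{\lambda^2/2}$ for all real $\lambda$. Put $u=\mathbb EF$, $A=|\mathbb E[XF]|/I(u)$ and $B=\mathbb EI(F)/I(u)$. Then*
$$B\le1-\frac{A^2}2-\frac{A^4}{24}.$$

*Proof.* The hypothesis implies $\mathbb EX=0$. By continuity, we may assume $\zeta:=I'(u)\ne0$. Put
$$Y=\frac{F-u}{I(u)},\qquad k(y)=\frac{I(u+yI(u))}{I(u)},\qquad \tau(y)=1+\zeta y.$$
Then $kk''=-1$, and $\tau\ge k>0$ because $\tau$ is the tangent to $k$ at zero. The gap $\chi=\tau-k$ satisfies $\chi(0)=\chi'(0)=0$ and $\chi''=1/(\tau-\chi)\ge1/\tau+\chi/\tau^2$. Define
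$$\psi=\frac{\tau\log\tau-\tau+1}{\zeta^2},\qquad \omega=\frac{\frac12\tau\log^2\tau-2\tau\log\tau-\log\tau+3(\tau-1)}{\zeta^4}.$$
Both functions and their first derivatives vanish at $y=0$, and $\psi''=1/\tau$, $\omega''=\psi/\tau^2$. Integrating twice gives first $\chi\ge\psi$, and then $\chi\ge\psi+\omega$.

We claim that
$$\psi^2\le6\,\frac{11\tau+4}{15}\,\omega.\tag{7}$$
With $\tau=e^{-x}$, this says that
$$J(x)=\tfrac25(11+4e^x)\big(\tfrac12x^2+2x+3+(x-3)e^x\big)-(e^x-1-x)^2$$
is nonnegative. The coefficients of $1,e^x,e^{2x}$ in $J$ have degrees $2,2,1$, so $J$ has at most seven real zeros. It is positive near both $\pm\infty$, so the number of zeros is even. Finally, $J(x)=\frac7{450}x^6+O(x^7)$ at the origin. There are therefore no other zeros, which proves (7).

Since $\mathbb E\tau(Y)=1$, Cauchy–Schwarz and (7) give $(\mathbb E\psi(Y))^2\le6\,\mathbb E\omega(Y)$. The entropy inequality gives
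$$\lambda\,\mathbb E[X\tau(Y)]\le\mathbb E[\tau(Y)\log\tau(Y)]+\lambda^2/2$$
for every $\lambda$. Optimizing over $\lambda$ yields $A^2\le2\,\mathbb E\psi(Y)$. Therefore
$$1-B=\mathbb E\chi(Y)\ge\mathbb E\psi(Y)+\tfrac16(\mathbb E\psi(Y))^2\ge\tfrac12A^2+\tfrac1{24}A^4.\qquad∎$$

*Proof of Theorem 2.* By Theorem 1, we may assume that $R$ comes from a Bernoulli pair. Let $L(\theta)$, $\theta\in[0,1]$, run from the logit of $Q$ to that of $P$ with $\kappa(L)|L'|$ constant. By Lemma 1, this constant is at most $\sqrt v$.

Fix $z_0,z_1\in\mathbb R$. Let $\xi$ be Bernoulli with logit $L(\theta)$ and mean $p(\theta)$, and put
$$F=\Phi(z_\xi+\theta\sqrt s),\qquad u(\theta)=\mathbb EF,\qquad X=\frac{\xi-p(\theta)}{\kappa(L(\theta))}.$$
Differentiation gives $u'=\kappa(L)L'\,\mathbb E[XF]+\sqrt s\,\mathbb EI(F)$. By (6) and Lemma 2,
$$\frac d{d\theta}\Phi^{-1}(u)\le N:=\max\Big\{\sqrt v\,A+\sqrt s\,B:\ A\ge0,\ 0\le B\le1-\frac{A^2}2-\frac{A^4}{24}\Big\}.$$
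Thus $u(1)\le\Phi(\Phi^{-1}(u(0))+N)$. The variational formula for $B_s$ now gives
$$\mathbb EB_s(xR)=\sup_{z_0,z_1}\,[xu(1)-u(0)]\le B_{N^2}(x).$$

If $s=0$, then $N^2=(\sqrt{60}-6)v\le7v/4$. Otherwise put $t=v/s\le6/7$. Using $A^4\ge2tA^2-t^2$ and maximizing the resulting quadratic in $A$, we obtain
$$\frac N{\sqrt s}\le1+\frac{t^2}{24}+\frac{t}{2(1+t/6)}\le1+\frac t2-\frac{t^2}{24}+\frac{t^3}{72}.$$
The square of the last expression is
$$1+t+\frac{t^2}6-\Big(\frac{t^3}{72}-\frac{t^4}{64}\Big)-\Big(\frac{t^5}{864}-\frac{t^6}{5184}\Big)\le1+t+\frac{t^2}6 .$$
Hence $N^2\le s+v+v^2/(6s)$. ∎

## Appendix C: Proof of Theorem 4

Throughout, $T$ is large and constants depend only on $\rho$ and $\varepsilon$. Put $x_0=e^{-\varepsilon}$. By (2), the adaptive assertion is equivalent to
$$\delta_T^\varepsilon[\rho/T]=G^\varepsilon\Big(2\rho+\frac{\rho\log T}{3T}\Big)+O(1/T).$$
The upper bound follows from Theorem 3(a).

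### Adaptive lower bound

*Step 1: admissible pairs.* For $|c|\le1$ and small $v>0$, put $h=\sqrt v/\kappa(c)$. Let $R_c$ come from the Bernoulli pair in which $p$ and $q$ have logits $c+h/2$ and $c-h/2$. In divided-difference notation, (5) reads
$$\log\mathbb ER_c^\alpha=\alpha(\alpha-1)h^2\,\Lambda[c-\tfrac h2,\,c+\tfrac h2,\,L],\qquad L=c+(\alpha-\tfrac12)h.$$
For fixed $L$, this divided difference is even in $h$. Since $\Lambda^{(4)}$ is bounded, the Hermite–Genocchi formula shows that it equals $\Lambda[c,c,L]+O(h^2)$ uniformly in $L$. By (6), $\Lambda[c,c,L]\le\kappa(c)^2/2$. Thus $R_c$ is $(v/2+C_0v^2)$-zCDP for an absolute constant $C_0$. Define $v$ by $v/2+C_0v^2=\rho/T$, so that $v=2\rho/T+O(T^{-2})$.

*Step 2: one step.* Let $4v\le s\le3\rho$ and $x>0$. Put
$$s'=s+v+\frac{v^2}{6s},\qquad \eta=\sqrt{v/s},\qquad y=\log x,\qquad z=y/\sqrt s.$$
Let $c$ be the point of $[-1,1]$ nearest to $z\eta$. We claim that
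$$\mathbb EB_s(xR_c)\ge B_{s'}(x)-C(\eta^5+v\eta^2)\big(B_{3s}(x)-B_{2s}(x)\big).\tag{8}$$

By (2) and (3),
$$\mathbb EB_s(xR_c)-B_s(x)=H_s(y)\int e^{-z\ell/\sqrt s-\ell^2/(2s)}g(\ell)\,d\ell,\qquad g(\ell)=e^{-\ell/2}U_{R_c}(e^\ell).$$
Put $\ell_1=\log(p/q)$ and $\ell_0=\log(\bar p/\bar q)$. The function $g$ equals $2\sqrt{pq}\sinh\frac{\ell_1-\ell}2$ on $[0,\ell_1]$ and $2\sqrt{\bar p\bar q}\sinh\frac{\ell-\ell_0}2$ on $[\ell_0,0]$, and it vanishes elsewhere.

Let $p_c$ have logit $c$. Up to factors $1+O(v)$, the numbers $\ell_1,\ell_0,\sqrt{pq},\sqrt{\bar p\bar q}$ equal $h\bar p_c,-hp_c,p_c,\bar p_c$, respectively. Hence
$$\int\ell^jg=\frac{p_c(h\bar p_c)^{j+2}+\bar p_c(-hp_c)^{j+2}}{(j+1)(j+2)}+O(v^{j/2+2}),\qquad j=0,1,2.$$
Since $h^2p_c\bar p_c=vc/\sinh c$, these three moments are
$$\frac v2\Big(1-\frac{c^2}6+O(c^4+v)\Big),\qquad\frac{v^{3/2}}6\big(-c+O(|c|^3+v)\big),\qquad\frac{v^2}{12}\big(1+O(c^2+v)\big).$$
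On the support of $g$, the exponential in the integrand is
$$1-\frac{z\ell}{\sqrt s}+\frac{(z^2-1)\ell^2}{2s}+O(\eta^3e^{C|z|}).$$
Write $\mathcal E=(\eta^3+v)e^{z^2/4}$. Using $|c|\le|z|\eta$ and $(c-z\eta)^2\le|z\eta|^3$, we obtain
$$\begin{aligned}\mathbb EB_s(xR_c)-B_s(x)&=\frac v2H_s(y)\Big[1-\frac{c^2}6+\frac{cz\eta}3+\frac{(z^2-1)\eta^2}{12}+O(\mathcal E)\Big]\\&=\frac v2H_s(y)\Big[1+\eta^2\Big(\frac{z^2}4-\frac1{12}\Big)+O(\mathcal E)\Big].\end{aligned}$$

For comparison, let $0\le r\le s'-s=v(1+\eta^2/6)$. Then $r<s/2$, and
$$\frac{H_{s+r}(y)}{H_s(y)}=\frac{e^{-r/8}}{\sqrt{1+r/s}}\exp\Big(\frac{z^2r}{2(s+r)}\Big)=1+\frac{(z^2-1)r}{2s}+O(\mathcal E).$$
Integrating in $r$ shows that $B_{s'}(x)-B_s(x)$ has the same expansion, because $\frac16+\frac{z^2-1}4=\frac{z^2}4-\frac1{12}$. Finally,
$$sH_s(y)e^{z^2/4}\le CsH_{2s}(y)\le C\big(B_{3s}(x)-B_{2s}(x)\big).\tag{9}$$
This proves (8).

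*Step 3: iteration.* Set $s_0=4v$ and $s_{t+1}=s_t+v+v^2/(6s_t)$. Then $s_t\ge(t+4)v$, and summing the recursion gives
$$s_t=v\big(t+\tfrac16\log(t+1)+O(1)\big).$$
Starting from $X_0=x_0$, let step $n+1$ use the pair of Step 2 with $(s,x)=(s_{T-n-1},X_n)$, where $X_n=x_0R_1\cdots R_n$. This is an admissible adaptive composition.

Apply (4) at most $T$ times, using $\nu(\rho/T)=v+O(T^{-2})$. For $n\le T$ and $4v\le s\le9\rho$, this gives
$$\mathbb EB_s(X_n)\le B_{s_T+s+Cv}(x_0)\le B_{s_T}(x_0)+Cs.\tag{10}$$
Define the deficit $e_t=\big(B_{s_T}(x_0)-\mathbb EB_{s_t}(X_{T-t})\big)_+$, so that $e_T=0$. Since $2s_t\ge s_{t+1}$, inequalities (8) and (10) give
$$e_t\le e_{t+1}+C\theta_t(s_t+e_{t+1}),\qquad\theta_t=(t+1)^{-5/2}+\frac v{t+1}.$$
We have $\sum_{t<T}\theta_t\le C$ and $\sum_{t<T}\theta_ts_t\le Cv$. Therefore $e_0\le Cv$.

It remains to pass from $B_{s_0}$ to $B_0$. For $r\le s$ we have $H_r\le C\sqrt{s/r}\,H_s$. Together with (9), this gives $B_s-B_0\le C(B_{3s}-B_s)$. Taking $s=s_0$ and using (10),
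$$\mathbb E(B_{s_0}-B_0)(X_T)\le C(s_0+e_0)\le Cv.$$
Thus $\mathbb EB_0(X_T)\ge B_{s_T}(x_0)-Cv$, which is the required lower bound.

### Non-adaptive compositions

Gaussian mechanisms attain $G^\varepsilon(2\rho)$. For the upper bound, let $R_1,\dots,R_T\in\mathcal K_{\rho/T}$ be independent, and now put $v=2\rho/T$.

By (1), $\mathbb Ee^{|\log R_t|/\sqrt v}\le C$. Hence $K_t(w)=\log\mathbb ER_t^{1/2+w}$ is analytic and bounded on a complex disc $|w|\le c/\sqrt v$, and it vanishes at $\pm\frac12$. The maximum principle and Cauchy's estimates give, on a smaller such disc,
$$K_t(w)=\tfrac12(w^2-\tfrac14)\big(v_t+k_tw+O(v^2|w|^2)\big),\qquad 0\le v_t\le Cv,\quad|k_t|\le Cv^{3/2}.$$
Put $\Delta=2\rho-\sum_t v_t$ and $k=\sum_t|k_t|$, so that $k\le C/\sqrt T$. Applying (1) at $w=\pm r$, for fixed $r\ge1$, gives
$$rk\le\Delta+Cr^2/T.\tag{11}$$
In particular, $\Delta\ge-C/T$.

Append a Gaussian mechanism with squared GDP parameter $\Delta_+/2$, which can only increase $\delta$. Put $S=\sum_t v_t+\Delta_+/2\ge\rho$. Let $R$ be the enlarged product, and let $M(\xi)=\mathbb ER^{1/2+i\xi}$. Fourier inversion of $e^{-|\ell|/2}$ gives
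$$\mathbb EB_0(x_0R)=x_0-\frac1{2\pi}\int\frac{x_0^{1/2+i\xi}M(\xi)}{\xi^2+1/4}\,d\xi .$$
The same formula gives $B_S(x_0)$ when $M$ is replaced by $e^{-S(\xi^2+1/4)/2}$.

Let $b=c'\sqrt T$ with $c'$ small. For $|\xi|\le b$, the two integrands differ by at most $C(k|\xi|+\xi^2/T)e^{-\rho\xi^2/4}$. This range therefore contributes $O(k+1/T)$.

For $|\xi|>b$, divide the factors into two groups, each contributing at least $\rho/3$ to $S$; the Gaussian factor may be split. Then $M=M_1M_2$, with $|M_j(\xi)|\le e^{-\rho\xi^2/12}$ on $|\xi|\le b$. Each $|M_j|^2$ is the Fourier transform of a positive measure, and the triangle function has a nonnegative Fourier transform. Hence, for every $\xi_0$,
$$\int|M_j(\xi)|^2\Big(1-\frac{|\xi-\xi_0|}b\Big)_+d\xi\le\int|M_j(\xi)|^2\Big(1-\frac{|\xi|}b\Big)_+d\xi\le C.$$
By Cauchy–Schwarz, $|M|$ has integral at most $C$ over every interval of length $b$. The tail therefore contributes at most $C\sum_{j\ge1}(jb)^{-2}=O(1/T)$. The Gaussian tail is smaller still.

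We conclude that
$$\delta\le G^\varepsilon(S)+C_1(k+1/T)\le G^\varepsilon(2\rho)-c_1\Delta_++C_1k+C/T,$$
with $c_1,C_1>0$ independent of $r$. Choosing $r\ge C_1/c_1$ in (11) finishes the proof. ∎

## Appendix D: Proof of Theorem 5

(a) Fix $s_0>0$ and an order $\alpha_0$ with $\rho'=\Gamma(\alpha_0)/\alpha_0<\infty$. For $s\in[s_0,s_0+2\rho']$, the function $H_s(y)$ and its first derivatives in $s$ and $y$ are bounded uniformly in $y$. Thus, for $0<\eta<1$ and $\omega>1$,
$$H_s(y+\log k)\le(H_s(y)+C\eta)\,k^{\alpha_0}+Ce^{-(\omega-1)\eta}(k^\omega+k^{1-\omega}).$$
The first term handles $|\log k|\le\eta$, and the second handles the rest. By (1) and (3), uniformly over $R\in\mathcal K(\gamma_T)$ and $x>0$,
$$T\big(\mathbb EB_s(xR)-B_s(x)\big)\le\rho'H_s(y)+C\eta+Ce^{-(\omega-1)\eta}\Gamma(\omega)+o(1).$$
Given $\theta>0$, first choose $\eta$ and then, using $b=0$, choose $\omega$ so that the two middle terms total less than $\theta$. By (2),
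$$\mathbb EB_s(xR)\le B_{s+2\rho'/T}(x)+(\theta+o(1))/T.$$
Iterating and using $B_0\le B_{s_0}$, we get $\limsup_T\delta_T^\varepsilon(\gamma_T)\le G^\varepsilon(s_0+2\rho')+e^\varepsilon\theta$. Now let $\theta\downarrow0$, $s_0\downarrow0$ and $\rho'\downarrow\rho$. When $\gamma_T=\Gamma/T$, Gaussian $(\rho/T)$-zCDP steps are admissible and give the matching lower bound.

(b) There are $a,c>0$ with $\Gamma(\alpha)\ge c\alpha e^{a\alpha}$ for all $\alpha>1$. Take the Bernoulli pair $q=\lambda/T$, $p=e^aq$. For large $T$ we have $|\log R|\le a$ and $\mathbb E(R-1)^2\le C\lambda/T$. Taylor's formula bounds both divergences of order $\alpha$ by $C\lambda\alpha e^{a\alpha}/T$. The pair is therefore admissible for a small fixed $\lambda>0$.

Under $P$, the privacy loss of $T$ independent copies converges in law to $L=aN-\lambda(e^a-1)$, where $N$ is Poisson with mean $\lambda e^a$. The limiting $\delta$ is
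$$\mathbb E(1-e^{\varepsilon-L})_+\ge e^{-O(\varepsilon\log\varepsilon)}\qquad(\varepsilon\to\infty).$$
In contrast, $G^\varepsilon(s)\le e^{-\varepsilon^2/(2s)+O(\varepsilon)}$. ∎

## Appendix E: Proofs of Theorem 6 and Corollary 1

In this appendix, expectations are under $P$. The constraints (1) become $\mathbb Ee^{-L}=1$ and
$$\max\{\mathbb Ee^{(\alpha-1)L},\ \mathbb Ee^{-\alpha L}\}\le e^{(\alpha-1)\gamma(\alpha)}.$$

*Proof of Theorem 6.* One finite order makes $e^{-L}$ and all powers of $L$ uniformly integrable. By Fatou's lemma, the admissible laws form a weakly compact set, on which the mean and variance are continuous. The extrema are therefore attained. A constant $L$ must be zero, so $\underline\sigma>0$.

Put $\Delta=m-\mathbb EL\in[0,m]$. By compactness, for each $\eta>0$ there is $C_\eta$ such that every admissible law satisfies
$$\underline\sigma^2-\eta-C_\eta\Delta\le\mathbb E(L-m)^2\le\overline\sigma^2+\eta+C_\eta\Delta.\tag{12}$$

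Let $u(t,y)=\Psi(y/\sqrt t)$. Let $\sigma(y)=\overline\sigma$ for $y\le0$ and $\sigma(y)=\underline\sigma$ for $y>0$. Direct differentiation gives
$$u_y>0,\qquad u_{yy}=-\frac{y\,u_y}{t\,\sigma(y)^2},\qquad u_t=\tfrac12\sigma(y)^2u_{yy}.$$
Fix $t_0>0$. For $t\in[t_0,t_0+1]$, the functions $u_{yy}$ and $u_t$ are bounded and Lipschitz. Uniformly in $t$, $y$ and the law of $L$,
$$\mathbb Eu\Big(t,y+\frac{L-m}{\sqrt T}\Big)-u\Big(t+\frac1T,y\Big)=-\frac{\Delta u_y}{\sqrt T}+\frac{u_{yy}}{2T}\big(\mathbb E(L-m)^2-\sigma(y)^2\big)+O(T^{-3/2}).$$

By (12) and the sign of $u_{yy}$, the second term on the right is at most $|u_{yy}|(\eta+C_\eta\Delta)/(2T)$. The terms containing $\Delta$ have a nonpositive sum unless $|y|\ge c_\eta\sqrt T$, and in that range $u_{yy}$ is exponentially small. So the right side is at most $(C\eta+o(1))/T$ for every admissible law. It is $O(T^{-3/2})$ if we choose a maximizer of the mean whose variance is $\sigma(y)^2$.

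Put $W_T=\sum_{t\le T}(L_t-m)/\sqrt T$. Telescoping and letting $\eta\downarrow0$, we obtain, for each $y$,
$$\sup\mathbb Eu(t_0,y+W_T)\longrightarrow u(t_0+1,y),$$
where the supremum is over adaptive compositions.

At $\varepsilon=Tm+z\sqrt T$, the $\delta$ of a composition equals $\mathbb Ef_T(W_T-z)$, where $f_T(w)=(1-e^{-\sqrt Tw})_+$. Given $\theta>0$, for all small $t_0$ and large $T$,
$$u(t_0,w-\theta)-\theta\le f_T(w)\le u(t_0,w+\theta)+\theta\qquad\text{for all }w.$$
Let $T\to\infty$, then $t_0\downarrow0$, and then $\theta\downarrow0$. ∎

*Proof of Corollary 1.* (a) Letting $\alpha\downarrow1$ gives $\mathbb EL\le\rho$ and $\mathbb E[Le^{-L}]\ge-\rho$. If $\mathbb EL=\rho$, then the bound $\log\mathbb Ee^{\lambda L}\le\rho\lambda(\lambda+1)$ for $\lambda\ge0$ gives $\mathrm{Var}\,L\le2\rho$. The Gaussian mechanism attains both bounds, so $m=\rho$ and $\overline\sigma^2=2\rho$.

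By the zero bound, we can choose coefficients so that
$$F(\ell)=\ell^2-c_0-c_1\ell-c_2e^{-\ell}-c_3\ell e^{-\ell}$$
has double zeros at $\pm t_\rho$, and these are then all of its zeros. As $F$ is positive at $+\infty$, we have $F\ge0$. Letting $\ell\to-\infty$ shows that $c_3\ge0$. Every maximizer of the mean therefore satisfies
$$\mathbb EL^2\ge c_0+c_1\rho+c_2-c_3\rho,$$
with equality for randomized response. Hence $\underline\sigma=t_\rho/\cosh(t_\rho/2)$ and $\underline\sigma^2/\overline\sigma^2=t_\rho/\sinh t_\rho$. Theorem 6 gives the claim.

(b) Choose coefficients so that
$$F(\ell)=c_0+c_1e^{-\ell}+c_2e^{(\alpha-1)\ell}+c_3e^{-\alpha\ell}-\ell$$
has double zeros at $\pm t$. By the zero bound, it has no others. By Rolle's theorem,
$$F''+F'=\alpha(\alpha-1)\big(c_2e^{(\alpha-1)\ell}+c_3e^{-\alpha\ell}\big)-1$$
has two distinct zeros. This forces $c_2,c_3>0$, and so $F\ge0$. It follows that
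$$\mathbb EL\le c_0+c_1+(c_2+c_3)e^{(\alpha-1)\gamma}.$$
Randomized response with logits $\pm t$ attains equality. Conversely, equality forces $L\in\{\pm t\}$, and then $\mathbb Ee^{-L}=1$ determines the law. Thus $m=t\tanh(t/2)$ and $\underline\sigma=\overline\sigma=t/\cosh(t/2)$. Inverting the limit in Theorem 6 completes the proof. ∎
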